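\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Cc{{\mathcal C}}
\def\Fc{{\mathcal F}}
\def\eps{\varepsilon}
\def\Pr{{\mathbb P}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\E}{{\mathbb E}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{keywords}{Keywords}
\newtheorem*{msc}{Mathematics Subject Classification 2020}

\begin{document}

\title{A short proof of noise sensitivity\\ for percolation on random subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Retain each edge of the square lattice independently with probability $r>1/2$. Ahlberg proved that critical bond percolation on the resulting graph is almost surely noise sensitive. We give a short proof that requires no crossing, arm or revealment estimate on the random graph. Instead we use that crossing events are monotone in the side lengths of the rectangle, so that a second moment bound for a few rectangles at each dyadic scale controls all the others. The proof assumes only textbook facts about critical percolation on $\Z^2$, and it includes the case $r=1$ of Benjamini, Kalai and Schramm.

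\begin{keywords}
Noise sensitivity, percolation in random environment, maximal inequality.
\end{keywords}

\begin{msc}
60K35, 60K37, 60C05.
\end{msc}
\end{abstract}

\section{Introduction}

Fix $r\in(\frac12,1]$ and generate a bond configuration on $\Z^2$ in two rounds. First retain each edge with probability $r$, and then open each retained edge with probability $1/(2r)$, all choices being independent. The two rounds together produce critical percolation on $\Z^2$. Suppose now that the first round is frozen and that a small proportion of the choices in the second round are made anew. Are the events that a large rectangle is crossed before and after this change nearly independent?

For $r=1$ a positive answer was given by Benjamini, Kalai and Schramm~\cite{BKS}, who named the phenomenon \emph{noise sensitivity}. Quantitative versions are due to Schramm and Steif~\cite{SS}, Garban, Pete and Schramm~\cite{GPS}, and Tassion and Vanneuville~\cite{TV}. Ahlberg~\cite{A} showed that the answer remains positive for every $r>1/2$ and almost every outcome of the first round. The purpose of this paper is to give a simpler proof of his theorem (Theorem~\ref{thm:NS}), by deriving it from a maximal inequality (Theorem~\ref{thm:max}).

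We use the following notation. The edge set of $\Z^2$ is $E$, and $\Pr_p$ is product measure of density $p$ on $\{0,1\}^E$. For integers $a\ge1$ and $b\ge0$, let $\Cc_{a,b}$ be the set of configurations in which an open path in $[0,a]\times[0,b]$ joins the left side to the right side, and put $\pi(a,b):=\Pr_{1/2}(\Cc_{a,b})$. The two rounds are encoded by independent configurations $\psi$ and $\xi$ with laws $\Pr_r$ and $\Pr_{1/(2r)}$, so that their edgewise product $\psi\cdot\xi$ has law $\Pr_{1/2}$. Finally, $\xi^\eps$ is obtained from $\xi$ by resampling each bit independently with probability $\eps$.

\subsection{Noise sensitivity on a random subgraph}

The covariance of the two crossing events, given the subgraph $\psi$, is
$$
Q_{a,b}(\psi,\eps):=\Pr\big(\psi\cdot\xi\in\Cc_{a,b},\ \psi\cdot\xi^\eps\in\Cc_{a,b}\,\big|\,\psi\big)-\Pr\big(\psi\cdot\xi\in\Cc_{a,b}\,\big|\,\psi\big)^2.
$$
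The following is~\cite[Theorem~3]{A}, stated with a single null set for all noise levels and all sequences of rectangles.

\begin{thm}\label{thm:NS}
Let $r\in(\frac12,1]$. The following holds for $\Pr_r$-almost every $\psi$. For every $\eps\in(0,1)$ and every integer sequence $m(n)$ with $m(n)/n$ bounded away from zero and infinity,
$$
\lim_{n\to\infty}Q_{n,m(n)}(\psi,\eps)=0.
$$
\end{thm}

The difficulty lies in the almost sure convergence. Averaging over $\psi$ and using~\cite{SS} gives a bound of order $n^{-\alpha}$ for a small $\alpha>0$, and this is not summable in $n$.

The proof in~\cite{A} overcomes this by redoing percolation theory on the random graph. It assumes the case $r=1$ and deduces a box-crossing estimate conditionally on $\psi$. A large deviation bound over annuli turns this into a conditional one-arm estimate, with a failure probability small enough for a union bound over all edges and all $n$. It then applies the biased version, from~\cite{ABGM}, of the algorithm criterion of~\cite{BKS}, which rests on hypercontractivity. Later work on Voronoi percolation~\cite{AGMT,ARG} uses the inequality of Schramm and Steif to exploit the algorithm. That inequality can replace hypercontractivity in~\cite{A} too, but the conditional box-crossing, arm and revealment estimates remain. The proof below has none of these steps.

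\subsection{Partial observations of all rectangles at once}

Let $\omega$ have law $\Pr_{1/2}$. We call a family of random elements $Y=(Y_e)_{e\in E}$ an \emph{observation} of $\omega$ if the pairs $(\omega_e,Y_e)$ are independent and identically distributed. Its \emph{strength} is
$$
\rho:=\Var\big(\E[2\omega_e-1\,|\,Y_e]\big)\in[0,1].
$$
Thus $\rho<1$ unless $Y_e$ determines $\omega_e$. We show that an observation with $\rho<1$ says almost nothing about any of the rectangles at a given large scale.

\begin{thm}\label{thm:max}
There exists $\gamma>0$, and for every integer $K\ge1$ a constant $C$, such that for every observation $Y$ of strength $\rho<1$ and every integer $N\ge1$,
$$
\E\Big[\max_{N\le a,b\le KN}\big(\Pr(\omega\in\Cc_{a,b}\,|\,Y)-\pi(a,b)\big)^2\Big]\,\le\,\frac{C\,N^{-\gamma}}{(1-\rho)^2}.
$$
\end{thm}

Because of the maximum, the bound only has to be summed over powers of two, and for that any $\gamma>0$ will do. Theorem~\ref{thm:NS} follows by letting $Y$ consist of $\psi$ and the bits of $\xi$ that are not resampled.

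The bound for a single rectangle, in Section~\ref{sec:single}, is not new. It is the argument of Schramm and Steif~\cite[Theorem~1.8]{SS}, applied to an exploration from a random vertical line as in~\cite{AB} (compare also~\cite{DRT}), and we give it in full. The passage to the maximum, in Section~\ref{sec:max}, is the sandwich argument of the Glivenko--Cantelli theorem. Our contribution is to observe that this argument can replace the whole analysis on the random graph.

\subsection{What is assumed}

We use four classical facts about $\Pr_{1/2}$; see~\cite[Section~2.3 and Chapter~11]{G}.
\begin{enumerate}[(i)]
\item \emph{Duality.} $\pi(a,b)+\pi(b+1,a-1)=1$ for all $a\ge1$ and $b\ge0$.
\item \emph{The Russo--Seymour--Welsh bound.} For every $K\ge1$ there is $c(K)>0$ such that $\pi(a,b)\le1-c(K)$ whenever $b\le Ka$.
\item \emph{The one-arm bound}, a standard consequence of (ii). There are $A<\infty$ and $\alpha\in(0,1)$ such that, for all $k\ge0$, an open path joins the origin to the boundary of $[-k,k]^2$ with probability at most $A(k+1)^{-\alpha}$.
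\item \emph{The van den Berg--Kesten inequality.} The probability that $[0,a]\times[0,b]$ has $k$ disjoint open left-right crossings is at most $\pi(a,b)^k$.
\end{enumerate}
No result on noise sensitivity is assumed.

\section{The Fourier expansion of an observation}

Let $f$ be a real function of the bits $\omega_e$ in a finite set $F\subset E$. Put $\chi_e:=2\omega_e-1$ and $\chi_S:=\prod_{e\in S}\chi_e$. The functions $\chi_S$, $S\subset F$, form an orthonormal basis, so $f=\sum_S\hat f(S)\chi_S$ with $\hat f(S):=\E[f\chi_S]$.

Given an observation $Y$ of strength $\rho$, the variables $\E[\chi_e|Y_e]$ are independent, with mean zero and variance $\rho$. Hence the products $\E[\chi_S|Y]=\prod_{e\in S}\E[\chi_e|Y_e]$ are orthogonal, with second moments $\rho^{|S|}$. It follows that
\begin{equation}\label{eq:var}
\Var\big(\E[f\,|\,Y]\big)=\sum_{k\ge1}\rho^kW_k,\qquad\text{where }W_k:=\sum_{|S|=k}\hat f(S)^2.
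\end{equation}

\begin{remark}
The same lines apply at any density $p\in(0,1)$, with $\chi_e=(\omega_e-p)/\sqrt{p(1-p)}$ and $\rho=\Var(\E[\chi_e|Y_e])$. They give $\Var(\E[f|Y])\le\rho\Var(f)$, an instance of the tensorization of maximal correlation~\cite{W}. If $\omega=\psi\cdot\xi$, where $\psi$ and $\xi$ have densities $r>p$ and $p/r$, and if $Y=\psi$, then $\E[\omega_e|Y_e]=\frac pr\psi_e$ and so $\rho=\frac pr\frac{1-r}{1-p}$. This is the variance bound of~\cite[Theorem~1]{A}.
\end{remark}

\section{A single rectangle}\label{sec:single}

\begin{prop}\label{prop:single}
Let $C_0:=4A/(1-\alpha)$. For all $a,b\ge1$ and every observation $Y$ of strength $\rho<1$,
$$
\Var\big(\Pr(\omega\in\Cc_{a,b}\,|\,Y)\big)\le\frac{C_0\,a^{-\alpha}}{(1-\rho)^2}.
$$
\end{prop}

\begin{proof}
Let $f$ be the indicator of $\Cc_{a,b}$, and put $\delta:=C_0a^{-\alpha}$. By~\eqref{eq:var} it suffices to prove that $W_k\le k\delta$ for every $k\ge1$.

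For $j=0,1,\ldots,a$, let $J_j=J_j(\omega)$ be the set of edges of the rectangle having an endpoint that lies on the line $x=j$, or is joined to it by an open path in the rectangle. An edge has two endpoints, and each has at most two of these lines at any given distance. So by (iii), for every edge $e$,
\begin{equation}\label{eq:reveal}
\frac1{a+1}\sum_{j=0}^a\Pr(e\in J_j)\,\le\,\frac{4A}{a+1}\sum_{i=0}^a(i+1)^{-\alpha}\,\le\,\delta.
\end{equation}
Changing $\omega$ outside $J_j(\omega)$ does not change the open clusters in the rectangle that meet the line $x=j$. It therefore changes neither $J_j$ nor $f$, since every crossing meets that line. Consequently, if $\Fc_j$ is the $\sigma$-field generated by $J_j$ and the bits in $J_j$, then $f$ is $\Fc_j$-measurable, and given $\Fc_j$ the bits outside $J_j$ are independent and uniform.

Let $g:=\sum_{|S|=k}\hat f(S)\chi_S$, so that $\E[fg]=\E[g^2]=W_k$. Given $\Fc_j$, the constant $1$ and the functions $\chi_S$ with $|S|=k$ and $S\cap J_j=\emptyset$ are orthonormal. For such an $S$ we have $\E[g\chi_S|\Fc_j]=\hat f(S)$, because every other set of size $k$ omits an element of $S$, whose bit is still uniform. Bessel's inequality gives
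$$
\E[g|\Fc_j]^2+\sum_{|S|=k}\hat f(S)^2\,\one_{\{S\cap J_j=\emptyset\}}\,\le\,\E[g^2|\Fc_j].
$$
Using first that $f$ is $\Fc_j$-measurable with $|f|\le1$, and then the expectation of this inequality, we obtain
$$
W_k^2\,=\,\E\big[f\,\E[g|\Fc_j]\big]^2\,\le\,\E\big[\E[g|\Fc_j]^2\big]\,\le\,\sum_{|S|=k}\hat f(S)^2\,\Pr(S\cap J_j\ne\emptyset).
$$
By~\eqref{eq:reveal}, the average of the right-hand side over $j$ is at most $k\delta W_k$.
\end{proof}

\section{The maximal inequality: Proof of Theorem~\ref{thm:max}}\label{sec:max}

We shall compare each rectangle with two nearby ones, at a cost given by the next lemma.

\begin{lma}\label{lma:lip}
For every $K\ge1$ there is $L<\infty$ such that, for all $N\ge1$ and all integers $a,b,a',b'\in[N,KN]$,
$$
|\pi(a,b)-\pi(a',b')|\le L\,\frac{|a-a'|+|b-b'|}{N}.
$$
\end{lma}

We postpone its proof to the end of the section.

\begin{proof}[\bf Proof of Theorem~\ref{thm:max}]
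Write $D(a,b):=\Pr(\omega\in\Cc_{a,b}|Y)-\pi(a,b)$. Let $s:=\lceil N^{1-\alpha/4}\rceil\le N$, and let $G$ consist of the numbers $N,N+s,N+2s,\ldots$ that do not exceed $(K+1)N$. Then $|G|\le(K+1)N/s$.

Given $a,b\in[N,KN]$, choose consecutive elements $a^-\le a<a^+$ and $b^-\le b<b^+$ of $G$. A rectangle is easier to cross when it is shorter and taller, so
$$
\Cc_{a^+,b^-}\subset\Cc_{a,b}\subset\Cc_{a^-,b^+}.
$$
Take conditional probabilities and subtract $\pi(a,b)$. With $L$ the constant of Lemma~\ref{lma:lip} for $K+1$, we get
$$
D(a^+,b^-)-2Ls/N\,\le\,D(a,b)\,\le\,D(a^-,b^+)+2Ls/N.
$$
Together with Proposition~\ref{prop:single} this gives
\begin{align*}
\E\Big[\max_{N\le a,b\le KN}D(a,b)^2\Big]&\le2\sum_{a,b\in G}\E\big[D(a,b)^2\big]+8L^2\Big(\frac sN\Big)^2\\
&\le2(K+1)^2\Big(\frac Ns\Big)^2\frac{C_0N^{-\alpha}}{(1-\rho)^2}+8L^2\Big(\frac sN\Big)^2.
\end{align*}
Since $N^{-\alpha/4}\le s/N\le2N^{-\alpha/4}$, the theorem follows with $\gamma=\alpha/2$.
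\end{proof}

Continuity estimates for crossing probabilities are well known; see for instance~\cite{SSm}. For rectangles one can simply count translates, as is done when computing the universal half-plane arm exponents (see~\cite{N}).

\begin{proof}[\bf Proof of Lemma~\ref{lma:lip}]
Let $c:=c(2K)$ be as in (ii). We claim that for $a\ge1$ and $0\le b\le Ka$,
\begin{equation}\label{eq:step}
0\le\pi(a,b)-\pi(a+1,b)\le\frac2{ca}.
\end{equation}
Put $h:=\lfloor a/2\rfloor$. For $j=0,1,\ldots,h$, let $B_j$ be the event that $[j,j+a]\times[0,b]$ has an open left-right crossing but $[j,j+a+1]\times[0,b]$ does not. Each $B_j$ has probability $\pi(a,b)-\pi(a+1,b)$.

For each $B_j$ that occurs, choose a crossing of $[j,j+a]\times[0,b]$. These paths are vertex-disjoint. Indeed, if those for $i<j$ met, their union would contain a crossing of $[i,i+a+1]\times[0,b]$, contrary to $B_i$. Moreover, each of them contains a crossing of $[h,a]\times[0,b]$. By (iv) and (ii), the probability that at least $k$ of the events $B_j$ occur is thus at most $\pi(a-h,b)^k\le(1-c)^k$. The expected number that occur therefore satisfies
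$$
(h+1)\big(\pi(a,b)-\pi(a+1,b)\big)\le\sum_{k\ge1}(1-c)^k\le\frac1c,
$$
which proves~\eqref{eq:step}.

By (i), we also have $\pi(a,b+1)-\pi(a,b)=\pi(b+1,a-1)-\pi(b+2,a-1)$. Hence~\eqref{eq:step} shows that a unit step in either variable within $[N,KN]^2$ changes $\pi$ by at most $2/(cN)$.
\end{proof}

\section{From observations to subgraphs: Proof of Theorem~\ref{thm:NS}}

\begin{proof}[\bf Proof of Theorem~\ref{thm:NS}]
Let $\xi'$ be a copy of $\xi$ and let $(U_e)_{e\in E}$ be uniform on $[0,1]$, all independent of each other and of $(\psi,\xi)$. Realize the noise by setting $\xi^\eps_e:=\xi'_e$ if $U_e\le\eps$, and $\xi^\eps_e:=\xi_e$ otherwise. Then
$$
Y^\eps_e:=\big(\psi_e,\ U_e,\ \xi_e\one_{\{U_e>\eps\}}\big)
$$
defines an observation of $\omega:=\psi\cdot\xi$. It determines $\omega_e$ unless $\psi_e=1$ and $U_e\le\eps$, in which case $\omega_e=1$ with conditional probability $1/(2r)$. Its strength therefore satisfies
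\begin{equation}\label{eq:rho}
1-\rho\,=\,\E\big[\Var(2\omega_e-1\,|\,Y_e^\eps)\big]\,=\,r\eps\cdot4\cdot\frac1{2r}\Big(1-\frac1{2r}\Big)\,=\,\eps\Big(2-\frac1r\Big)>0.
\end{equation}

Given $Y^\eps$, the configurations $\psi\cdot\xi$ and $\psi\cdot\xi^\eps$ are independent and have the same law. Writing $M^\eps_{a,b}:=\Pr(\omega\in\Cc_{a,b}|Y^\eps)$, we obtain a conditional form of the identity~\cite[(2)]{A}: for each fixed $\psi$,
\begin{equation}\label{eq:Q}
Q_{a,b}(\psi,\eps)\,=\,\Var\big(M^\eps_{a,b}\,\big|\,\psi\big)\,\le\,\E\big[(M^\eps_{a,b}-\pi(a,b))^2\,\big|\,\psi\big].
\end{equation}
In particular $Q_{a,b}(\psi,\eps)\ge0$. It is also non-increasing in $\eps$, by Jensen's inequality, because $Y^{\eps'}$ is a function of $Y^\eps$ when $\eps'>\eps$.

Let $Q^K_N(\psi,\eps)$ be the maximum of $Q_{a,b}(\psi,\eps)$ over $N\le a,b\le KN$. By~\eqref{eq:rho},~\eqref{eq:Q} and Theorem~\ref{thm:max},
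\begin{equation}\label{eq:final}
\E\big[Q^K_N(\psi,\eps)\big]\le\frac{C\,N^{-\gamma}}{\eps^2(2-1/r)^2}.
\end{equation}
This is summable over $N=1,2,4,8,\ldots$, so $Q_N^K(\psi,\eps)\to0$ almost surely along powers of two. Outside one null set this holds for all integers $K$ and all rational $\eps\in(0,1)$, and then for all $\eps\in(0,1)$ by monotonicity.

Finally, given the sequence $m(n)$, let $N$ be the largest power of two not exceeding $\min\{n,m(n)\}$. For a suitable fixed $K$ and all large $n$, both $n$ and $m(n)$ lie in $[N,KN]$. Hence $0\le Q_{n,m(n)}(\psi,\eps)\le Q^K_N(\psi,\eps)\to0$.
\end{proof}

\begin{remark}
The proof also gives a rate. Taking $\eps=N^{-\gamma/4}$ in~\eqref{eq:final} shows that the sum of $N^{\gamma/4}Q_N^K(\psi,N^{-\gamma/4})$ over powers of two has finite mean. So for $0<\beta<\gamma/4$ and almost every $\psi$, we have $Q_{n,m(n)}(\psi,\eps)\le n^{-\beta}$ for all large $n$ and all $\eps\in[n^{-\beta},1)$.
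\end{remark}

\end{document}
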